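\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,slashed}
\usepackage[a4paper,total={7in,10in}]{geometry}
\newcommand{\tr}{\mathrm{tr}}

\title{\bf Charm and beauty content of the pion and kaon from heavy-light meson loops in the flavor U(5) Nambu-Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contributions of charm and beauty sea quarks to the pion and the kaon are calculated in the U(5) Nambu-Jona-Lasinio model with a three-momentum cutoff. An earlier estimate, based on flavor-dependent coupling constants, found mass shifts of about $20\%$ and $2\%$. We show that the heavy flavors cancel identically from the light quark couplings when the change of flavor basis is done in full, and that the large pion shift comes from a violation of the Goldstone theorem. The first non-vanishing contribution, of relative order $1/N_c$, is due to heavy-light meson loops. It is derived without expanding in the quark masses, with chiral symmetry preserved and with no new parameter. The first two terms of its heavy mass expansion are given explicitly, and a rearranged form of this expansion is proved to converge at the physical charm mass. The leading term is also obtained as an operator valid for any $N_c$. From these two terms, charm and beauty raise both meson masses by about $0.36\%$ and $0.16\%$ respectively, and together they lower the decay constants by $0.3$--$0.4\%$. The heavy quark sigma terms are also calculated.
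\end{abstract}

\section{Introduction}

Light hadrons are classified by their valence quarks, but quantum fluctuations make them sensitive to every flavor. A charm component of the nucleon was proposed long ago \cite{BHPS}, and evidence for it has been reported in fits of parton distributions \cite{NNPDF}. In Quantum Chromodynamics (QCD) a heavy quark affects light hadron masses through the running coupling constant \cite{SVZ} and through power corrections. The latter were found to be very small in a lattice model without light quarks \cite{ALPHA}. In two-dimensional QCD the charm distribution of a light meson starts at order $1/N_c$, where it is due to pairs of charmed mesons \cite{QCD2}. The pion and the kaon are special in this respect. Their masses vanish with the light current masses whatever the heavy masses are, so that a small violation of chiral symmetry in a calculation can imitate a large sea quark effect.

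The Nambu-Jona-Lasinio (NJL) model \cite{NJL,reviews} allows this question to be treated analytically. Its U(5) version was used for this purpose by de Sousa and Braghin \cite{SB}, with flavor-dependent coupling constants generated by vacuum polarization \cite{U5}. Their mechanism is a ``quantum mixing'' between the adjoint and fundamental representations. In their Table 3, sending the charm and beauty masses to infinity lowers the pion mass by $24\%$ and the kaon mass by $1.9\%$. They regarded these variations as probable overestimates and left the sigma terms open. The same mechanism has been applied to the strangeness content of the pion \cite{strange} and, recently, to parton distributions \cite{BH}. A different source of flavor mixing is provided by meson loops. Chirally symmetric $1/N_c$ schemes for them are well established for two light flavors \cite{Dmitra,Nikolov,Oertel,Plant}, and kaon loops have been used to estimate strangeness effects \cite{Chang}. We are not aware of such a calculation for the charm and beauty content of the pion and the kaon.

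In the present work we carry out that calculation, with the effective action method of Ref.~\cite{Nikolov}. For a heavy flavor $h=c,b$ with effective mass $M_h$, its contribution to an observable $O$ is defined as $\Delta_hO=O(M_h)-O(M_h\to\infty)$, at fixed coupling constant, cutoff and light current masses. At the first non-vanishing order in $1/N_c$, and with the light sector parameters of Ref.~\cite{SB}, we find
\begin{equation}\label{main}
\frac{\Delta_hm_\pi}{m_\pi}=\frac{9.8\ \mbox{MeV}}{L_h}\left[1-\frac{0.14\ \mbox{GeV}}{L_h}+\dots\right],\qquad
\frac{\Delta_hm_K}{m_K}=\frac{9.9\ \mbox{MeV}}{L_h}\left[1-\frac{0.19\ \mbox{GeV}}{L_h}+\dots\right],
\end{equation}
where $L_h=M_h+0.66$ GeV. Both series converge for $M_h>1.34$ GeV. Section \ref{sec:model} shows the cancellation of the quantum mixing and derives the meson loop contribution, its expansion, and its limit for any $N_c$. Section \ref{sec:num} contains the proof of convergence and the numerical values. The limitations are discussed in the final remarks.

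\section{Heavy sea quarks in the U(5) Nambu-Jona-Lasinio model}
\label{sec:model}

We start from the Lagrangian from which the couplings of Refs.~\cite{SB,U5} were derived,
\begin{equation}\label{lag}
{\cal L}=\bar\psi(i\slashed\partial-\hat m)\psi+\frac G2\sum_{i=0}^{24}\left[(\bar\psi\lambda_i\psi)^2+(\bar\psi i\gamma_5\lambda_i\psi)^2\right],
\qquad \sum_i(\lambda_i)_{ab}(\lambda_i)_{cd}=2\delta_{ad}\delta_{bc},
\end{equation}
with $m_u=m_d$. Each quark field contains only modes with $|\vec p\,|<\Lambda$, and frequencies are not restricted. This preserves global chiral symmetry and limits meson momenta to $2\Lambda$. As in nonlocal models \cite{Plant}, no second cutoff is needed. The notation is
\begin{gather*}
\int_p=\int_{|\vec p|<\Lambda}\frac{d^3p}{(2\pi)^3},\qquad n_0=\frac{\Lambda^3}{6\pi^2},\qquad \langle f\rangle=\frac1{n_0}\int_pf,\qquad \kappa=4N_cG,\qquad \Theta=\kappa n_0,\\
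E_f=\sqrt{p^2+M_f^2},\qquad z_f=\frac{M_f}{E_f}=\sin\theta_f,\qquad \partial_f=\frac{\partial}{\partial M_f},\qquad \dot z_f=\partial_fz_f=\frac{p^2}{E_f^3}.
\end{gather*}
The $1/N_c$ expansion is made at fixed $\kappa$.

Let $\tau_a$ be Pauli matrices in chirality space, with $\gamma^0=\tau_1$ and $\gamma_5=\tau_3$. With Hermitian flavor matrices $S$ and $P$ as auxiliary fields, the Euclidean action is
\begin{equation}\label{action}
I=\frac{N_c}{\kappa}\int d^4x\,\tr_F\left[(S-\hat m)^2+P^2\right]-N_c\,\mathrm{Tr}\ln\left(\partial_4+\tau_3\,\vec\sigma\cdot\vec p+\tau_1S+\tau_2P\right).
\end{equation}
We define $M_f$ as the vacuum value of $S_{ff}$, so that the condensate is $\langle\bar qq\rangle_f=-(M_f-m_f)/2G$ to all orders. The leading order potential and gap equation are
\begin{equation}\label{gap}
U_0=\sum_f\left[\frac{N_c}{\kappa}(M_f-m_f)^2-2N_c\int_pE_f\right],\qquad M_f-m_f=\Theta\langle z_f\rangle .
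\end{equation}
As is well known \cite{reviews}, the flavors are independent at this order.

\subsection{Cancellation of the quantum mixing}

A polarization loop with quark flavors $a,b$ depends only on $M_a$ and $M_b$. The couplings of Ref.~\cite{U5} therefore have the form
\[
G_{ij}=\frac12\sum_{a,b}(\lambda_i)_{ab}(\lambda_j)_{ba}\,g_{ab},\qquad g_{ab}=g(M_a,M_b),
\]
up to a common normalization which involves only $M_u$ and sets $G_{11}=g_{uu}$ equal to a reference value $G_0$. Equations (5)--(8) of Ref.~\cite{SB} are the diagonal cases of the following change of basis, which the completeness relation in (\ref{lag}) evaluates at once:
\begin{equation}\label{cancel}
G_{ff'}=\sum_{i,j}(\lambda_i)_{ff}(\lambda_j)_{f'f'}\,G_{ij}=2g_{ff}\,\delta_{ff'} .
\end{equation}
Hence $G_{uu}=2G_0$ exactly. None of $G_{uu}$, $G_{ss}$, $G_{11}$ and $G_{44}=g_{us}$ depends on $M_c$ or $M_b$. Since these are the only couplings in the light gap equations and in the pion and kaon bound state equations, the heavy quark content vanishes at this level.

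A dependence appears if the entries $G_{i\ne j}$ are multiplied by a factor $\zeta\neq1$. Omitting them corresponds to $\zeta=0$, and Ref.~\cite{BH} notes that this omission is what generates the mixing for three flavors. The weights $\frac12\sum_i(\lambda_i)_{uu}^2(\lambda_i)_{ff}^2$ give
\[
G_{uu}=2g_{uu}+(1-\zeta)\left[\tfrac{289}{900}(g_{ss}-g_{uu})+\tfrac{21}{100}(g_{cc}-g_{uu})+\tfrac{16}{100}(g_{bb}-g_{uu})\right].
\]
This expression is not symmetric under $c\leftrightarrow b$. It depends on the order in which the flavors are listed when the generators are chosen, so that it cannot be a physical effect.

We have not reconstructed the weighting behind the tables of Ref.~\cite{SB}, and the following test does not need it. Let the gap equation use $\kappa(1+\delta)$ while the pion equation, $1=\kappa\int_p4E_u/(4E_u^2-m_\pi^2)$, uses $\kappa$. Then, as in the reduced equations of Refs.~\cite{strange,BH},
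\begin{equation}\label{mismatch}
m_\pi^2\,\kappa\int_p\frac{1}{E_u(4E_u^2-m_\pi^2)}=1-\kappa\int_p\frac1{E_u}=\frac{\delta+m_u/M_u}{1+\delta}.
\end{equation}
For $\delta\ne0$ the pion is not massless at $m_u=0$.

Take $\kappa=240$ GeV$^{-2}$ and $\Lambda=530$ MeV, and insert the values $M_u=465.66$, $469.94$, $461.34$ and $466.64$ MeV from Table 3 of Ref.~\cite{SB}. The first equality in (\ref{mismatch}) gives $m_\pi=138$, $165$, $104$ and $144$ MeV, which are the pion masses in that table. The second gives $\delta=-0.6\%$ at the physical point and $\delta=-1.2\%$ for infinite heavy masses, to be compared with $m_u/M_u\simeq1.9\%$. This violation of the Goldstone theorem accounts for the $24\%$ variation.

\subsection{Pion and kaon masses and decay constants}

To go further we use a mass formula in which chiral symmetry is explicit. Let $1,2$ be the valence flavors and $\rho_a$ the Pauli matrices acting on them. Put $\hat M=\mathrm{diag}(M_1,M_2)$, $\mu=M_1+M_2$ and $\epsilon=E_1+E_2$. Consider the background
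\[
\tau_1S+\tau_2P=V\tau_1\hat MV^\dagger,\qquad V=e^{-i\omega x^0\rho_3/2}\,e^{-i\alpha\tau_3\rho_2/2}.
\]
To first order in $\alpha$ this is a pseudoscalar wave at rest, with frequency $\omega$ and amplitude $|P_{12}|=\alpha\mu/2$. Real $\omega$ is reached by continuation from imaginary values. Since the vacuum is stationary, the $\alpha^2$ term of the full effective action is the inverse meson propagator.

The current masses couple to the fields only through the term $-(2N_c/\kappa)\tr_F(\hat mS)$. Being linear, this term passes unchanged into the full effective action. In our background $S_{ff}=M_f-\mu\alpha^2/4+\dots$ for $f=1,2$. In the rest of the action $V$ can be removed by a chiral rotation of all fields, which changes the one-quark Hamiltonian into
\begin{equation}\label{H}
H=\tau_3\,\vec\sigma\cdot\vec p+\tau_1\hat M-\frac\omega2\rho_3+\beta\,\tau_3\rho_1,\qquad\beta=\frac\omega2\sin\alpha .
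\end{equation}
A factor $\cos\alpha$ in the $\rho_3$ term has been dropped. This is exact to order $\alpha^2$, because at $\beta=0$ that term can be removed by a phase rotation which leaves $\hat M$ invariant. Axial chemical potentials such as $\beta$ were used in a similar way in Ref.~\cite{SonStephanov}.

Write the $\beta^2$ term of the potential as $-\beta^2{\cal A}(\omega^2)$. The complete quadratic term is then
\[
\frac{|P_{12}|^2}{\mu^2}\left[\frac{2N_c}{\kappa}(m_1+m_2)\mu-\omega^2{\cal A}(\omega^2)\right].
\]
The propagator has residue $Z=\mu^2/(\omega^2{\cal A})'$, where the prime means $d/d\omega^2$. The field equation $P_{12}=-2G\,\bar q_2i\gamma_5q_1$ and the divergence of the axial current give $F_{ps}m_{ps}^2=(m_1+m_2)\sqrt Z/2G$ for the decay constant. Thus, to all orders in $1/N_c$,
\begin{equation}\label{GMOR}
m_{ps}^2\,{\cal A}(m_{ps}^2)=\frac{2N_c}{\kappa}(m_1+m_2)\mu,\qquad
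F_{ps}^2=\left.\frac{{\cal A}^2}{(\omega^2{\cal A})'}\right|_{\omega=m_{ps}}={\cal A}(0)+O(m_{ps}^4).
\end{equation}
This is the form taken by the Gell-Mann--Oakes--Renner relation in the model (compare Ref.~\cite{Nikolov}).

The Hamiltonian $H$ commutes with the helicity $\eta=\pm1$. For $\eta=1$ and $\beta=0$ its positive and negative energy eigenvectors are $u_f=(\cos\frac{\theta_f}2,\sin\frac{\theta_f}2)$ and $v_f=(-\sin\frac{\theta_f}2,\cos\frac{\theta_f}2)$. With $\theta_\pm=(\theta_1\pm\theta_2)/2$ one has
\begin{equation}\label{me}
u_1^\dagger\tau_3v_2=v_1^\dagger\tau_3u_2=-\sin\theta_+,\qquad
v_1^\dagger\tau_2u_2=-u_1^\dagger\tau_2v_2=i\cos\theta_-,\qquad \epsilon\sin\theta_+=\mu\cos\theta_- .
\end{equation}
The two transitions cost the energies $\epsilon\mp\omega$, and both helicities contribute equally. Second order perturbation theory gives the sum of the negative eigenvalues of $H$:
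\begin{equation}\label{chi}
e(p)=-2\epsilon-4\beta^2\chi+O(\beta^4),\qquad
\chi=\frac{\epsilon\sin^2\theta_+}{\epsilon^2-\omega^2}=\frac{\mu\,(z_1+z_2)}{2(\epsilon^2-\omega^2)} .
\end{equation}
At leading order ${\cal A}=4N_cn_0\langle\chi\rangle$, and (\ref{GMOR}) is the usual Bethe-Salpeter equation.

\subsection{Heavy-light meson loops}

The next order of the effective action is one half of the logarithm of the determinant of the second derivative of (\ref{action}) \cite{Nikolov}. Our backgrounds do not connect light and heavy flavors, so this derivative is block diagonal. The light-light block contains no heavy quark, and the heavy-heavy blocks contain no light field. The entire heavy flavor dependence of light observables at this order therefore comes from the complex fields $S_{fh}$ and $P_{fh}$, that is, from the $D$ and $B$ channels and their scalar partners. The spectator light flavor gives a term independent of $M_1$, $M_2$ and $\beta$, and it is omitted.

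Let $Q=H/|H|$, $\vec k=\vec p+\vec q$ and $Q_h=(\tau_3\vec\sigma\cdot\vec k+\tau_1M_h)/E_h(k)$. The Gaussian integral, followed by the frequency integral in the quark loop, adds to the potential
\begin{gather}
R_h=\int\frac{d^3q}{(2\pi)^3}\int\frac{d\nu}{2\pi}\,\tr\ln\left[1-\Pi(\vec q,\nu)\right],\label{ring}\\
\Pi_{ij}=\frac\kappa2\int_p\theta(\Lambda-k)\sum_\pm\tr_D\left[\Gamma_i^\dagger D_\pm\Gamma_j\frac{1\mp Q_h}2\right],\qquad
D_\pm=\frac{1\pm Q}{2\left(|H|+E_h\mp i\nu\right)} .\nonumber
\end{gather}
Here $\Gamma_{1,2}=(\tau_1\pm i\tau_2)/\sqrt2$, so that the index $i$ can be identified with chirality. From now on $\tr$ runs over chirality and the flavors $1,2$.

Denote by $X^e$ and $X^o$ the parts of a matrix that commute and anticommute with $\tau_3$, and define
\[
[X]_q=\frac12\sum_\eta\int_p\theta(\Lambda-|\vec p+\vec q\,|)\,X,\qquad n=[1]_q,\qquad y_h=\eta\,\frac{\hat p\cdot\vec k}{E_h}.
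\]
The spin trace replaces $Q_h$ by $y_h\tau_3+z_h\tau_1$, and one obtains
\begin{equation}\label{Pi}
\Pi=\kappa\sum_\pm\left[(1\pm y_h\tau_3)D_\pm^e\mp z_hD_\pm^o\right]_q .
\end{equation}
At $\beta=0$ this matrix is diagonal in flavor and in the eigenbasis of $\tau_1$. Its entries are the pseudoscalar and scalar polarizations
\begin{equation}\label{bubble}
\Pi_f^{ps,s}=\kappa\left[\left(1+\frac{\vec p\cdot\vec k\pm M_fM_h}{E_fE_h}\right)\frac{E_f+E_h}{(E_f+E_h)^2+\nu_f^2}\right]_q,\qquad \nu_{1,2}=\nu\mp\frac{i\omega}2 .
\end{equation}

The term of (\ref{ring}) linear in $\Pi$ is a constant. Indeed $\int\frac{d\nu}{2\pi}\tr\,\Pi=\frac\kappa2\tr[1+y_h\tau_3Q]_q$, and $y_h$ is odd in $\vec k$, so that it drops out of the $\vec q$ integral at fixed $\vec p$. We discard this constant. What remains vanishes for $M_h\to\infty$.

Now expand
\[
R_h=R_h^{(0)}-4N_cn_0\,\beta^2\,Y_h(\omega)+O(\beta^4),
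\]
so that the flavor $h$ adds $4N_cn_0Y_h$ to ${\cal A}$. Linearizing the gap equation and Eqs.~(\ref{GMOR}) gives
\begin{gather}
\Delta_hM_f=-\frac{\partial_fR_h^{(0)}}{2N_cn_0\left(\Theta^{-1}-\langle\dot z_f\rangle\right)},\label{dM}\\
\frac{\Delta_hm_{ps}}{m_{ps}}=-\left.\frac{Y_h+\sum_f\langle\partial_f\chi-\chi/\mu\rangle\,\Delta_hM_f}{2\langle\hat\chi\rangle}\right|_{\omega=m_{ps}},\qquad
\frac{\Delta_hF_{ps}}{F_{ps}}=\left.\frac{Y_h+\sum_f\langle\partial_f\chi\rangle\,\Delta_hM_f}{2\langle\chi\rangle}\right|_{\omega=0}+O(m_{ps}^4),\label{dm}
\end{gather}
where $f=1,2$ and $\hat\chi=(\omega^2\chi)'=\chi\,\epsilon^2/(\epsilon^2-\omega^2)$. The right-hand sides are evaluated with leading order masses.

Equations (\ref{ring})--(\ref{dm}) are the complete heavy flavor contribution at relative order $1/N_c$. The relative mass shift stays finite in the chiral limit, as the Goldstone theorem requires.

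\subsection{Expansion in the heavy quark mass}

Counting $\nu$ as of order $M_h$, Eq.~(\ref{Pi}) becomes
\begin{gather*}
\Pi=\sum_\pm\left[\frac{A_\pm}{M_h\mp i\nu}-\frac{B_\pm}{(M_h\mp i\nu)^2}\right]+O(M_h^{-3}),\\
A_\pm=\frac\kappa2\left(n\pm{\cal E}-{\cal O}+d\right),\qquad B_\pm=\frac\kappa2\left[\,|H|^e\pm H^e\mp|H|^o-H^o\right]_q ,
\end{gather*}
with ${\cal E}=[Q^e]_q$, ${\cal O}=[Q^o]_q$ and $d=[y_h\tau_3Q^e]_q=O(M_h^{-1})$. In $-\frac12\tr\,\Pi^2-\frac13\tr\,\Pi^3$ only terms with poles on both sides of the real $\nu$ axis contribute. Their residues give
\begin{equation}\label{res}
R_h=\int\frac{d^3q}{(2\pi)^3}\,\tr\left[-\frac{A_+A_-}{2M_h}+\frac{B_+A_-+A_+B_--A_+^2A_--A_+A_-^2}{4M_h^2}\right]+O(M_h^{-3}).
\end{equation}

Write $\frac12\sum_\eta Q=Q_0+\sum_{a=1}^3Q_a\tau_a$, where the $Q_a$ are flavor matrices, and put $t=\frac14\sum_\eta\eta\,\tr(\tau_3Q)$. We use $|H|=QH$ and the fact that the helicity average of $H$ does not depend on $\vec p$. To the order needed,
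\begin{align*}
\tr\,A_+A_-&=\tfrac14\kappa^2\,\tr\left(n^2+{\cal O}^2-{\cal E}^2\right)+\kappa^2n\,[\,t\,\hat p\cdot\vec k\,]_q/M_h,\\
\tr\left(B_+A_-+A_+B_-\right)&=\kappa^2n\left[\,p\,t+2\,\tr_F\hat MQ_1\right]_q,\\
\tr\left(A_+^2A_-+A_+A_-^2\right)&=\tfrac14\kappa^3n\,\tr\left(n^2+3{\cal O}^2-{\cal E}^2\right).
\end{align*}
Under the $\vec q$ integral, $\hat p\cdot\vec k$ can be replaced by $p/3$. To see this, write $n$ as an integral over $\vec p\,'$ and put $\vec k'=\vec p\,'+\vec q$. The three vectors $\vec k$, $\vec p\,'$ and $-\vec k'$ range symmetrically over the same ball, and their sum is $\vec p$.

For functions of $|\vec p\,|$ define
\begin{gather}
(f,g)_j=n_0^{-3-j}\int\frac{d^3q}{(2\pi)^3}\,n^j\,[f]_q\,[g]_q,\qquad j=0,1,\label{bracket}\\
{\cal S}_j=\tr_F\left[(Q_1,Q_1)_j+(Q_2,Q_2)_j\right],\qquad {\cal V}_j=\tr_F\left[(Q_0,Q_0)_j+(Q_3,Q_3)_j\right].\nonumber
\end{gather}
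Then, up to a constant,
\begin{equation}\label{Rexp}
R_h=-\frac{n_0\Theta^2}{4M_h}\left\{{\cal S}_0-{\cal V}_0+\frac1{M_h}\left[\frac\Theta2\left(3{\cal S}_1-{\cal V}_1\right)-\left(1,\ \tfrac13p\,t+2\,\tr_F\hat MQ_1\right)_0\right]\right\}+O(M_h^{-3}).
\end{equation}

It remains to expand $Q$ in $\beta$. Conjugation by $\tau_1$ reverses $\eta$ and $\beta$, and conjugation by $\rho_3$ reverses $\beta$. Hence $Q_0$ and $Q_1$ are even in $\beta$ and flavor diagonal, while $Q_2$ and $Q_3$ are odd and off-diagonal. Since $Q_0=O(\beta^2)$, it does not contribute. The Feynman-Hellmann theorem applied to (\ref{chi}) gives
\[
(Q_1)_{ff}=-\tfrac12\partial_fe=z_f+2\beta^2\partial_f\chi,\qquad t=-\tfrac12\partial_pe=\sum_f\frac p{E_f}+2\beta^2\partial_p\chi .
\]
To first order, and for $\eta=1$, the off-diagonal flavor block of $Q$ is
\[
-2\beta\sin\theta_+\left[\frac{u_1v_2^\dagger}{\epsilon-\omega}+\frac{v_1u_2^\dagger}{\epsilon+\omega}\right].
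\]
By (\ref{me}), $(Q_3)_{12}=2\beta\chi$ and $(Q_2)_{12}=-2i\beta\chi\,\omega/\mu$.

Substituting these components in (\ref{Rexp}) and (\ref{dM}), and writing $r=\omega^2/\mu^2$, we obtain, up to $O(M_h^{-3})$,
\begin{align}
\Delta_hM_f&=\frac{\Theta^2}{4N_cM_h}\;\frac{(z_f,\dot z_f)_0+M_h^{-1}\left[\frac32\Theta\,(z_f,\dot z_f)_1-\left(1,\ z_f+\frac56M_f\dot z_f\right)_0\right]}{\Theta^{-1}-\langle\dot z_f\rangle},\label{dMexp}\\
Y_h&=\frac{\Theta^2}{4N_cM_h}\bigg\{\sum_f(z_f,\partial_f\chi)_0-2(1-r)(\chi,\chi)_0\nonumber\\
&\qquad+\frac1{M_h}\Big[\tfrac32\Theta\sum_f(z_f,\partial_f\chi)_1-\Theta(1-3r)(\chi,\chi)_1-\Big(1,\ \tfrac16p\,\partial_p\chi+\sum_fM_f\partial_f\chi\Big)_0\Big]\bigg\}.\label{Yexp}
\end{align}
No expansion in the light quark masses has been made, so these formulas apply equally to the pion and to the kaon.

\subsection{Heavy quark limit for any number of colors}

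The leading term can be obtained without the $1/N_c$ expansion, by degenerate perturbation theory of the Schrieffer-Wolff type \cite{SW}. Take one heavy flavor and a periodic box, so that the Fock space is finite dimensional. With $\Phi_{ab}=\psi_{La}^\dagger\psi_{Rb}$, the interaction Hamiltonian of (\ref{lag}) is $-2G\sum_{ab}\int d^3x\,\{\Phi_{ab},\Phi_{ab}^\dagger\}$.

Let $A,B$ label color and spin. Put $J^{R}_{AB}=\frac12\sum_{f=u,d,s}[\psi^\dagger_{RfA},\psi_{RfB}]$, and define $J^L$ and the heavy flavor currents $j^{R,L}$ in the same way. On reordering the fields the bilinear terms cancel, and the heavy-light interaction becomes
\[
4G\int d^3x\,\left(J^L_{AB}\,j^R_{BA}+J^R_{AB}\,j^L_{BA}\right)+\mbox{const}.
\]

Write the heavy field as $\psi_{R,L}=(a\pm b^\dagger)/\sqrt2$. Its mass term is $m_h$ times the number of $a$ and $b$ quanta, up to a constant, and nothing else depends on $m_h$. The heavy-light interaction has no first order effect in the sector without heavy quanta. It leads out of that sector through
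\[
T=-2G\int d^3x\,X_{AB}\,a_B^\dagger b_A^\dagger,\qquad X=J^R-J^L .
\]
The heavy kinetic term also creates one pair, but its interference with $T$ is proportional to $\sum_{\vec p}\vec p=0$. The heavy self-interaction creates two pairs. These two terms therefore give only constants at second order. The remaining term is $-T^\dagger T/2m_h$, whose value in this sector is
\begin{equation}\label{W}
W_h=-\frac{2G^2}{m_h}\int d^3x\,d^3y\ \delta_\Lambda(\vec x-\vec y)^2\,X_{AB}^\dagger(\vec x)\,X_{AB}(\vec y),
\end{equation}
where $\delta_\Lambda$ is the kernel of the projector on $|\vec p\,|<\Lambda$.

For every $N_c$ and $G$, the low-lying excitation energies are thus those of the three-flavor Hamiltonian plus $W_h$, with an error $O(m_h^{-2})$ at fixed volume. The operator $X$ is invariant under $U(3)_L\times U(3)_R$. The heavy flavor therefore generates no symmetry breaking term like $\delta$ in (\ref{mismatch}).

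This also checks the previous calculation. In a color singlet Slater determinant with density matrix $(1-Q)/2$, the contraction of (\ref{W}) that dominates at large $N_c$ has the energy density
\[
-\frac{2G^2N_c^2}{m_h}\int\frac{d^3q}{(2\pi)^3}\,\tr\left[\tau_3(n+[Q]_q)\,\tau_3(n-[Q]_q)\right]
=-\frac{\kappa^2}{8m_h}\int\frac{d^3q}{(2\pi)^3}\,\tr\left(n^2+{\cal O}^2-{\cal E}^2\right),
\]
which is the leading term of (\ref{res}).

\section{Numerical estimates}
\label{sec:num}

We use the light sector parameters of Ref.~\cite{SB}: $\Lambda=530$ MeV, $m_u=9$ MeV and $m_s=150$ MeV. The masses listed there for $G_0=10$ GeV$^{-2}$ correspond, in our normalization, to $G=2G_0$. This gives $\kappa=240$ GeV$^{-2}$ and $\Theta=0.6034$ GeV. Equations (\ref{gap}) and (\ref{GMOR}) then give $M_u=470.4$, $M_s=666.7$, $m_\pi=167.4$ and $m_K=515.0$ MeV, as in column 2 of their Table 3.

We also take their values $M_c=1873$ MeV and $M_b=5236$ MeV. The only change is that a single cutoff is used, whereas they have $540$ MeV for the heavy quarks. The current masses are then $m_c=1.28$ GeV and $m_b=4.63$ GeV.

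\subsection{Convergence at the physical masses}

The energy denominators contain $E_h+E_f$. It is therefore natural to expand in $1/L_h$, where $L_h=M_h+E_0$ and $E_0=0.66$ GeV is the midpoint of the range of the light quark energies. Put $\nu=L_hx$ in (\ref{ring}), keep $x$ real, and let $L_h$ be complex with $|L_h|\ge2$ (energies are in GeV). Then $|M_h|\ge1.34$, and $E_h=M_h\sqrt{1+k^2/M_h^2}$ is analytic. One has
\[
|E_f-E_0|\le0.192,\qquad \omega/2\le0.258,\qquad |E_h-M_h|\le|M_h|-\sqrt{|M_h|^2-\Lambda^2}\le0.110 .
\]
Both denominators $E_f+E_h\mp i\nu_f$ in (\ref{bubble}) thus have modulus at least $|L_h|\sqrt{1+x^2}-0.56$. By the Cauchy-Schwarz inequality, the factor in round brackets in (\ref{bubble}) has modulus at most
\[
1+\left(\frac{|M_h|^2+\Lambda^2}{|M_h|^2-\Lambda^2}\right)^{1/2}<2.18 .
\]
Since $n\le n_0$, it follows that
\[
\|\Pi\|\le\frac{2.18\,\Theta}{|L_h|\sqrt{1+x^2}-0.56}<0.92 .
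\]
The spectrum of $H$ stays away from zero, so a bound of this form with $\|\Pi\|<1$ persists for complex $\beta$ and $M_f$ in a small neighborhood.

The integral $L_h\int dx\,\tr[\ln(1-\Pi)+\Pi]$ consequently converges uniformly and is $O(1/L_h)$. It is analytic in $1/L_h$, and so are its derivatives with respect to $\beta$ and $M_f$. Each shift in (\ref{dM}) and (\ref{dm}) therefore has an expansion
\begin{equation}\label{series}
\frac{\Delta_hO}{O}=\frac{C_1}{L_h}+\frac{C_2}{L_h^2}+\dots
\end{equation}
that converges for $M_h>1.34$ GeV, a range which includes charm. If (\ref{dMexp}) and (\ref{Yexp}) give $c_1/M_h+c_2/M_h^2$, then $C_1=c_1$ and $C_2=c_2+E_0c_1$.

\subsection{Charm and beauty content and sigma terms}

The remaining integrals were evaluated by hand, as follows. Put $u=p^2/\Lambda^2$ and $\phi=u-3/5$. Each function is replaced by its least squares approximation $f_0+f_1\phi$, where $f_0=\langle f\rangle$ and $f_1=\frac{175}{12}\langle\phi f\rangle$. Integration over the overlap of two balls gives, with $w=q/2\Lambda$,
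\[
[1]_q=\tfrac12n_0(1-w)^2(2+w),\qquad [\phi]_q=\tfrac15n_0\,w(1-w)^2(2w^2+4w-3).
\]
The brackets (\ref{bracket}) are then integrals of polynomials:
\begin{align*}
(f,g)_0&=0.32381\,f_0g_0-0.01506\,(f_0g_1+f_1g_0)+0.00157\,f_1g_1,\\
(f,g)_1&=0.14643\,f_0g_0-0.00922\,(f_0g_1+f_1g_0)+0.00072\,f_1g_1.
\end{align*}

The averages were taken with the Gauss rule of nodes $u=0.16471,\ 0.54987,\ 0.90081$ and weights $0.18867,\ 0.46140,\ 0.34992$. They are listed in Table \ref{tab:in}. The momentum derivative follows from homogeneity: $p\,\partial_p\chi=\chi-2\hat\chi-\sum_fM_f\partial_f\chi$. The first neglected polynomial, $\phi_2=u^2-\frac{10}9u+\frac5{21}$, has $(1,\phi_2)_0=2.4\times10^{-4}$. From this we estimate the integration error of $C_1$ and $C_2$ at about one unit of the last digit quoted.

\begin{table}[ht]
\centering
\caption{The pairs $(f_0,f_1)$, in powers of GeV. Flavor 1 is $u$, and flavor 2 is $d$ or $s$.}
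\label{tab:in}
\begin{tabular}{l|cccc}
\hline\hline
 & $z_u$ & $\dot z_u$ & $z_s$ & $\dot z_s$\\
 & $(0.7647,-0.300)$ & $(0.6436,\ 0.562)$ & $(0.8564,-0.205)$ & $(0.3311,\ 0.393)$\\
\hline
 & $\chi$ & $\hat\chi$ & $\partial_1\chi$ & $\partial_2\chi$\\
$\pi$, $\omega=m_\pi$ & $(0.5011,-0.621)$ & $(0.5113,-0.642)$ & $(0.0391,\ 0.841)$ & $(0.0391,\ 0.841)$\\
$\pi$, $\omega=0$ & $(0.4910,-0.600)$ & $(0.4910,-0.600)$ & $(0.0534,\ 0.781)$ & $(0.0534,\ 0.781)$\\
$K$, $\omega=m_K$ & $(0.5649,-0.601)$ & $(0.6603,-0.776)$ & $(-0.0667,\ 1.035)$ & $(-0.2495,\ 1.051)$\\
$K$, $\omega=0$ & $(0.4837,-0.460)$ & $(0.4837,-0.460)$ & $(0.0467,\ 0.623)$ & $(-0.1016,\ 0.618)$\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Coefficients of Eq.~(\ref{series}) for $N_c=3$, and relative shifts from its first two terms. The values in parentheses use two terms of the expansion in $1/M_h$ instead.}
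\label{tab:out}
\begin{tabular}{l|cc|cc}
\hline\hline
$O$ & $C_1$ ($10^{-3}$ GeV) & $C_2$ ($10^{-3}$ GeV$^2$) & $\Delta_cO/O$ (\%) & $\Delta_bO/O$ (\%)\\
\hline
$m_\pi$ & $9.8$ & $-1.4$ & $0.36\ (0.30)$ & $0.16\ (0.16)$\\
$m_K$ & $9.9$ & $-1.9$ & $0.36\ (0.29)$ & $0.16\ (0.16)$\\
$F_\pi$ & $-4.6$ & $-3.9$ & $-0.24\ (-0.27)$ & $-0.09\ (-0.09)$\\
$F_K$ & $-6.2$ & $-3.4$ & $-0.30\ (-0.31)$ & $-0.11\ (-0.12)$\\
$\langle\bar uu\rangle$ & $10.1$ & $-10.7$ & $0.23\ (0.04)$ & $0.14\ (0.13)$\\
$\langle\bar ss\rangle$ & $3.9$ & $-10.8$ & $-0.01\ (-0.17)$ & $0.03\ (0.03)$\\
\hline\hline
\end{tabular}
\end{table}

The results are shown in Table \ref{tab:out}, whose first two rows give Eq.~(\ref{main}). Charm and beauty together raise both masses by about $0.5\%$, instead of the $24\%$ and $1.9\%$ of Ref.~\cite{SB}. The pion is no more sensitive than the kaon. Setting $\omega=0$ changes $C_1$ for the pion mass by only $2\%$, so the high leading order value of $m_\pi$ matters little.

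The difference between the two truncations indicates the size of the omitted terms, although it is not a bound. It is small for beauty. For charm it is up to about $20\%$ for the masses and decay constants. In the charm contribution to the condensates the two terms largely cancel, and only its smallness can be inferred.

The sigma terms $\sigma_h=m_h\,\partial m_{ps}/\partial m_h$, at fixed $G$ and $\Lambda$, are now unambiguous, because $m_h$ enters only through $M_h$ in $R_h$. From (\ref{gap}) and (\ref{series}),
\begin{equation}
\frac{\sigma_h}{m_{ps}}=-\frac{m_h}{1-\Theta\langle\dot z_h\rangle}\left(\frac{C_1}{L_h^2}+\frac{2C_2}{L_h^3}+\dots\right).
\end{equation}
For beauty this gives $-0.12\%$ for both mesons, and the other truncation gives $-0.11\%$. For charm it gives $-0.18\%$ for the pion and $-0.17\%$ for the kaon, while the other truncation gives $-0.05\%$ and $-0.03\%$. Two terms therefore fix only the order of magnitude of the charm sigma terms.

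\section*{Final remarks}

In the U(5) NJL model the pion and the kaon have no charm or beauty content at the level of one quark loop, with or without polarization corrections to the couplings. Equation (\ref{cancel}) holds for any number of flavors, so it also applies to the strangeness induced by quantum mixing in Refs.~\cite{strange,BH}. The content starts with heavy-light meson loops, and it is given by Eqs.~(\ref{ring})--(\ref{dm}). For large $M_h$ it falls as $1/(N_cM_h)$, and it amounts to about half a percent of each meson mass.

The numerical values have three limitations. First, they are subject to relative corrections of order $1/N_c$, and the remainder of the convergent series (\ref{series}) has been estimated but not bounded. Second, they refer to the three-momentum cutoff, which allows a heavy pair to be created at rest for any $M_h$. Another regularization, or a 't~Hooft interaction, may change the results. Third, $G$ and $\Lambda$ were kept fixed. The dependence of the QCD scale on the heavy masses, which gives a positive sigma term that does not vanish for large $m_h$ \cite{SVZ}, is hidden in these parameters. It must be added before a comparison with QCD sigma terms is made.

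\end{document}
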